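\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sto}{\overset{\mathcal{L}(\mu)}{\Longrightarrow}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
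{\Large\bf An elementary proof of the functional limit theorem for occupation and waiting times of intermittent maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Sera's joint functional limit theorem for occupation and waiting times of infinite ergodic transformations, with strong distributional convergence in the Skorokhod $J_1$-topology. The only limit we compute is a Laplace transform of sums of excursion lengths and of their squares. These sums locate the excursion that straddles a given time, and that excursion determines all the processes in the theorem. No functional stable limit theorem, tightness estimate, Williams formula or rate of mixing is needed.
\end{abstract}

\section{Introduction}

Since the work of Pomeau--Manneville \cite{PM}, maps with indifferent fixed points have served as models of intermittency. An orbit alternates between long laminar stretches near these points and short bursts away from them. When the invariant measure is infinite, the proportion of time spent near each point can remain random in the limit.

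Sera \cite{S} found the joint scaling limit, as processes, of the laminar occupation times, the number of bursts and the waiting times between bursts. The purpose of this paper is to prove his theorem by an elementary argument.

As an illustration, take Boole's map in the form
\begin{align}\label{boole}
Tx=\frac{x(1-x)}{1-x-x^2}\quad(0\le x\le \tfrac12),\qquad Tx=1-T(1-x)\quad(\tfrac12<x\le1),
\end{align}
which preserves $\mu(\rd x)=(x^{-2}+(1-x)^{-2})\rd x$. Let $0<\delta<1/2$ and $Y=[\delta,1-\delta]$. Write $S_A(t)$ for the number of visits to $A$ up to time $t$, and $G_Y(t)$, $D_Y(t)$ for the visits to $Y$ just before and after $t$. The theorem says that, under any absolutely continuous initial law,
\begin{align*}
\bigg(\frac{S_{[0,\delta)}(nt)}{n},\ \frac{S_{(1-\delta,1]}(nt)}{n},\ \frac{\sqrt{2\pi}\,S_Y(nt)}{\mu(Y)\sqrt n},\ \frac{G_Y(nt)}{n},\ \frac{D_Y(nt)}{n}:t\ge0\bigg)
\end{align*}
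converges in law. The limit consists of the times a Brownian motion spends below and above zero, its local time at zero, and its zeros just before and after $t$.

Our method rests on one observation. Almost every time $t$ lies inside an excursion of the limit process. It is enough to show that the orbit makes a \emph{single} excursion with nearly the same endpoints, near the correct fixed point and after the correct number of returns. Such an excursion is produced by the inequality
\begin{align}\label{key}
\max_k z_k\ \ge\ \frac{\sum_k z_k^2}{\sum_k z_k}\qquad(z_k\ge0,\text{ not all zero}).
\end{align}
So we need only the finite-dimensional laws of the sums of the lengths and of their squares. A one-step recursion gives these, for all initial laws at once. Table \ref{table} compares this with the original proof.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2.7cm}||p{5.4cm}|p{4.9cm}|}
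\hline
 & Sera \cite{S} & This paper\\ \hline\hline
excursion lengths & functional stable limit theorem of Tyran-Kami\'nska \cite{Ty} & one covariance recursion (Lemma \ref{lem:product})\\ \hline
initial law & Zweim\"uller's theorem \cite{Z07} and an estimate in the Skorokhod metric & the same recursion\\ \hline
occupation times & Williams formulae, composition and two inversions of paths & \eqref{key} and bounded convergence (Lemma \ref{lem:straddle})\\ \hline
waiting times & continuity properties of the range of a path & \eqref{key} and a piecewise linear time change (Lemma \ref{lem:J1})\\ \hline
interval maps & separate inducing schemes for two and for more fixed points & one inducing scheme\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs}\label{table}
\end{table}

We now review earlier studies. Darling--Kac type theorems for infinite ergodic transformations are due to Aaronson \cite{A81}, with functional versions in \cite{A86,OS}. Arcsine laws for waiting and occupation times are due to Thaler \cite{T98,T02} and were extended in \cite{TZ,KZ,SY}. Sera's theorem unites these laws. His proof follows the use of excursion lengths and Williams' formula in \cite{BPY,W95,FKY}, as does Yamato's recent work \cite{Ya} on time-changed regenerative processes. We keep the excursion lengths as our starting point. For Gibbs--Markov maps, Kocheim--P\"uhringer--Zweim\"uller \cite{KPZ} proved the functional stable limit theorem through marginals and $J_1$-tightness. Straka--Henry \cite{SH} derived $J_1$-convergence of last and next renewal times from $J_1$-convergence of partial sums.

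The devices we combine have classical sources. Detecting jumps of monotone functions by sums of squares is the idea of Jacod--Shiryaev \cite[Theorem VI.2.15]{JS}. Matching finitely many large excursions appears in K.~Yano \cite{KY} and Lambert--Simatos \cite{LS}. Lemma \ref{lem:product} is in the spirit of Poisson approximation for dependent trials \cite{Ch}, and it treats initial laws as R\'enyi does \cite{Re}. The interval map estimates in Section \ref{sec:proof2} follow Thaler \cite{T80,T02} and Zweim\"uller \cite{Z03}.

Sections \ref{sec:notation} and \ref{sec:bessel} describe the assumptions and the limit process, and Section \ref{sec:main} states the results. After two short lemmas in Section \ref{sec:J1}, we prove the general theorem in Section \ref{sec:proof} and its application to interval maps in Section \ref{sec:proof2}. The Appendix states a standard mixing theorem, which is used only in the application.

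\section{Notations and assumptions}\label{sec:notation}

Throughout, $T$ is a conservative, ergodic, measure preserving transformation of a $\sigma$-finite space $(X,\cB,\mu)$ with $\mu(X)=\infty$. For $A\in\cB$ and $t\ge0$, put
\begin{gather*}
S_A(t)=\sum_{k=1}^{\lfloor t\rfloor}\one_A\circ T^k,\qquad
G_A(t)(x)=\max\{1\le k\le t:T^kx\in A\},\\
D_A(t)(x)=\min\{k>t:T^kx\in A\},
\end{gather*}
with $\max\emptyset=0$. We write $\cR_\rho$ for the functions or sequences that vary regularly at infinity with index $\rho$. The relation $f\sim cg$ means $f/g\to c$, also when $c=0$.

\begin{Ass}[Dynamical separation]\label{ass:sep}
The sets $A_1,\dots,A_d,Y$ $(d\ge1)$ form a measurable partition of $X$, with $\mu(A_j)=\infty$ and $0<\mu(Y)<\infty$. An orbit that goes from $A_i$ to $A_j$, $i\ne j$, visits $Y$ in between.
\end{Ass}

After removing a null set, every orbit visits $Y$ infinitely often. Put
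\begin{align*}
\varphi=D_Y(0),\quad T_Yx=T^{\varphi(x)}x,\quad \ell_j=S_{A_j}(\varphi),\quad \ell=(\ell_1,\dots,\ell_d).
\end{align*}
Then $\varphi=1+\sum_j\ell_j$, and at most one $\ell_j$ is nonzero. The map $T_Y$ is ergodic and measure preserving for $\mu_Y=\mu(\,\cdot\cap Y)/\mu(Y)$. We denote the expectation under $\mu_Y$ by $\bE_Y$. The wandering rates are
\begin{align*}
w(n)=\mu\Big(\bigcup_{k=0}^{n-1}T^{-k}Y\Big),\qquad
w_j(n)=\mu\Big(A_j\cap\bigcup_{k=0}^{n-1}T^{-k}Y\Big).
\end{align*}

\begin{Ass}[Regular variation]\label{ass:reg}
There are $\alpha\in(0,1)$ and $\beta_1,\dots,\beta_d\ge0$ with sum $1$ such that $w\in\cR_{1-\alpha}$ and $w_j(n)\sim\beta_jw(n)$ for each $j$.
\end{Ass}

Define
\begin{align}\label{bn}
b_n=\frac1{\Gamma(1-\alpha)\mu_Y[\varphi\ge n]},\qquad
\pi_j(r)=\frac{\beta_jr^{-\alpha}}{\Gamma(1-\alpha)}\quad(r>0).
\end{align}

\begin{Lem}[Tails of excursion lengths]\label{lem:tail}
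Under Assumptions \ref{ass:sep} and \ref{ass:reg}, we have $(b_n)\in\cR_\alpha$. Moreover, $b_n\mu_Y[\ell_j>nr]\to\pi_j(r)$ for each $r>0$ and in $L^1((0,1),\rd r)$.
\end{Lem}

\begin{proof}
Kac's formula $\mu(E)=\int_Y\sum_{k=0}^{\varphi-1}\one_E\circ T^k\,\rd\mu$ \cite[\S1.5]{A97}, applied to $Y\cup\{\varphi<n\}$ and to $A_j\cap\{\varphi\le n\}$, gives
\begin{align}\label{kac}
\frac{w(n)}{\mu(Y)}=\int_0^n\mu_Y[\varphi>u]\,\rd u,\qquad
\frac{w_j(n+1)}{\mu(Y)}=\int_0^n\mu_Y[\ell_j>u]\,\rd u.
\end{align}
By the monotone density theorem \cite[Theorem 1.7.2]{BGT},
\[
\mu_Y[\varphi>n]\sim\frac{(1-\alpha)w(n)}{\mu(Y)n},\qquad \mu_Y[\ell_j>u]\sim\beta_j\mu_Y[\varphi>u].
\]
This proves $(b_n)\in\cR_\alpha$ and the pointwise limit. By \eqref{kac}, the integrals over $(0,1)$ equal $b_nw_j(n+1)/(n\mu(Y))$, which tends to $\beta_j/\Gamma(2-\alpha)=\int_0^1\pi_j$. Scheff\'e's lemma gives the convergence in $L^1$.
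\end{proof}

Let $\xi_k=(\xi_{k,1},\dots,\xi_{k,d})=\ell\circ T_Y^k$ and $\cF_k^l=\sigma(\xi_i:k\le i\le l)$. For $m\ge1$, let $\psi(m)$ be the least constant such that
\begin{align}\label{psi}
|\mu_Y(A\cap B)-\mu_Y(A)\mu_Y(B)|\le\psi(m)\mu_Y(A)\mu_Y(B)
\end{align}
for all $k\ge0$, $A\in\cF_0^k$ and $B\in\cF_{k+m}^\infty$.

\begin{Ass}[Mixing]\label{ass:mix}
$\psi(1)<\infty$, and $\psi(m)\to0$ as $m\to\infty$.
\end{Ass}

The first two assumptions are those of \cite{S}. The third is weaker than the bound $\psi(m)\le C\theta^m$, $\theta<1$, assumed there.

We write $\bD_k$ for the space of c\`adl\`ag paths $[0,\infty)\to\bR^k$ with the $J_1$-topology. The symbol $\sto$ means convergence in law, as $n\to\infty$, under every probability measure $\nu\ll\mu$.

\section{Excursions of skew Bessel diffusion processes}\label{sec:bessel}

Let $R$ be the skew Bessel diffusion process on $d$ rays, of dimension $2-2\alpha$ and skewness $(\beta_j)$, started at the origin. It is defined by concatenating a Poisson process of excursions; see \cite{BPY} and \cite[Section 3]{S}. We need only the following part of this definition.

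Record each excursion as a point $(s,j,r)$, giving its local time, ray and lifetime. These points form a Poisson process on $(0,\infty)\times\{1,\dots,d\}\times(0,\infty)$. Its intensity on ray $j$ is $\rd s\,\Pi_j(\rd r)$, where $\Pi_j((r,\infty))=\pi_j(r)$. Put
\begin{align*}
\eta(s)=\sum_{(s',j',r):\,s'\le s}r,\qquad Q_j(s)=\sum_{(s',j',r):\,s'\le s,\ j'=j}r^2 .
\end{align*}
The point $(s,j,r)$ corresponds to the \emph{gap} $(\eta(s-),\eta(s))$, of length $r$, during which $R$ is in ray $j$ and away from the origin. The zero set $\cZ$ of $R$ is the complement in $[0,\infty)$ of the union of the gaps. The occupation times, the local time and the waiting times are
\begin{gather*}
Z_j(t)=\int_0^t\one_{\{R(u)\in\text{ray }j\}}\,\rd u,\qquad L(t)=\inf\{s:\eta(s)>t\},\\
G(t)=\max(\cZ\cap[0,t]),\qquad D(t)=\inf(\cZ\cap(t,\infty)).
\end{gather*}

Almost surely, distinct points have distinct local times, and the stable subordinator $\eta$ starts at $0$, is strictly increasing and unbounded, and is the sum of its jumps. We call such a sample \emph{regular}. For a regular sample, $L$ is continuous and equals $s$ on the gap of $(s,j,r)$. Also, $\cZ$ is closed, unbounded and Lebesgue null, contains $0$, and has no isolated point.

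Finally, let $V=(\eta,Q_1,\dots,Q_d)$. This process has independent increments. For $\theta=(\theta_0,\dots,\theta_d)\in[0,\infty)^{d+1}$ and $s<s'$, the exponential formula for Poisson processes gives
\begin{align}\label{kappa}
\bE\big[e^{-\theta\cdot(V(s')-V(s))}\big]=e^{-(s'-s)\kappa(\theta)},\qquad
\kappa(\theta)=\sum_{j=1}^d\int(1-e^{-\theta_0r-\theta_jr^2})\,\Pi_j(\rd r).
\end{align}

\section{Main result}\label{sec:main}

\subsection{The general setting}

The following is \cite[Theorem 4.1]{S}, with no rate of mixing required.

\begin{Thm}\label{main1}
Under Assumptions \ref{ass:sep}, \ref{ass:reg} and \ref{ass:mix},
\begin{align*}
W_n&:=\bigg(\Big(\frac{S_{A_j}(nt)}n\Big)_{j=1}^d,\ \frac{S_Y(nt)}{b_n},\ \frac{G_Y(nt)}n,\ \frac{D_Y(nt)}n:t\ge0\bigg)\\
&\sto\ W:=\big((Z_j)_{j=1}^d,\,L,\,G,\,D\big)\qquad\text{in }\bD_{d+3}.
\end{align*}
\end{Thm}

\begin{Cor}\label{cor}
Suppose in addition that $\mu(A_j\triangle A_j')<\infty$ for each $j$, and that $Y'\subset Y$ has positive measure. Then the convergence persists with $A_j$, $Y$, $L$ replaced by $A_j'$, $Y'$, $\mu_Y(Y')L$, and with the same $b_n$.
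\end{Cor}

\begin{Rem}
For the waiting times, the condition $Y'\subset Y$ cannot be replaced by $\mu(Y')<\infty$ (compare \cite[Remark 4.3]{S}). In a tower over an i.i.d.\ sequence, adding the midpoint of each excursion to $Y$ gives a set of finite measure for which $D_Y-G_Y$ is asymptotically halved.
\end{Rem}

\subsection{Interval maps with indifferent fixed points}\label{subsec:int}

Partition $[0,1]$ into consecutive intervals $J_1,\dots,J_d$, where $d\ge2$. Let $x_1=0$ and $x_d=1$, and let $x_j$ be an interior point of $J_j$ for $1<j<d$. Suppose that each $T|_{J_j}$ extends to a $C^2$ bijection $T_j:\overline{J_j}\to[0,1]$ with
\[
T_jx_j=x_j,\qquad T_j'x_j=1,\qquad (x-x_j)T_j''x>0\quad(x\ne x_j),
\]
and put $f_j=T_j^{-1}$. By Thaler \cite{T80,T83}, $T$ is conservative and ergodic and preserves a measure $\mu=h\,\rd x$. The density $h$ is positive and continuous off $\{x_1,\dots,x_d\}$, and every neighbourhood of an $x_j$ has infinite measure.

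\begin{Ass}\label{ass:int}
For some $\alpha\in(0,1)$ there is an increasing $\Psi:(0,\infty)\to(0,\infty)$, regularly varying at $0$ with index $1+1/\alpha$, such that
\[
\lim_{x\to x_j}\frac{|Tx-x|}{\Psi(|x-x_j|)}=c_j\in(0,\infty],\qquad j=1,\dots,d,
\]
and not all $c_j$ are infinite.
\end{Ass}

Let $\sigma_j=1$ for $j\in\{1,d\}$, and $\sigma_j=2$ otherwise. Put $\Phi(s)=\alpha/(s\Psi(1/s))$ and $\Phi^\leftarrow(n)=\inf\{s\ge1:\Phi(s)>n\}$, and set
\begin{align*}
v_j=\sigma_j\sum_{i\ne j}h(f_ix_j)f_i'(x_j),\quad
\beta_j=\frac{c_j^{-\alpha}v_j}{\sum_ic_i^{-\alpha}v_i},\quad
\hat b_n=\frac{\Phi^\leftarrow(n)}{\Gamma(1-\alpha)\sum_ic_i^{-\alpha}v_i}.
\end{align*}

\begin{Thm}\label{main2}
Suppose that Assumption \ref{ass:int} holds. Let $A_1,\dots,A_d$ be disjoint Borel neighbourhoods of $x_1,\dots,x_d$ in $[0,1]$, and let $Y=[0,1]\setminus\bigcup_jA_j$ have positive measure. Then, in $\bD_{d+3}$,
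\begin{align*}
\bigg(\Big(\frac{S_{A_j}(nt)}n\Big)_{j=1}^d,\frac{S_Y(nt)}{\hat b_n},\frac{G_Y(nt)}n,\frac{D_Y(nt)}n:t\ge0\bigg)
\sto\big((Z_j)_{j=1}^d,\mu(Y)L,G,D\big).
\end{align*}
\end{Thm}

This is \cite[Theorem 4.6]{S}. The arXiv text has $i$ and $j$ interchanged in the summand of $v_j$; the order used here is the one that arises in \eqref{inflow}. For the map \eqref{boole} we have $\alpha=1/2$, $\Psi(s)=s^3$, $c_j=v_j=1$ and $\hat b_n=\sqrt{n/(2\pi)}$, which gives the statement in the Introduction.

\section{Convergence in the Skorokhod $J_1$-topology}\label{sec:J1}

Recall that $y_n\to y$ in $\bD_k$ if there are increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that $\lambda_n\to\mathrm{id}$ uniformly and $y_n\circ\lambda_n\to y$ locally uniformly \cite[Theorem VI.1.14]{JS}. For monotone paths with a discontinuous limit, pointwise convergence is in general not enough, because a jump may split in two. It is enough for waiting times.

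\begin{Lem}\label{lem:J1}
Let $\cZ_n$ and $\cZ$ be closed unbounded subsets of $[0,\infty)$ containing $0$, where $\cZ$ is nowhere dense and has no isolated point. Define $G_n,D_n$ and $G,D$ from these sets as in Section \ref{sec:bessel}. Let $H_n,H\in\bD_k$ vanish at $0$ and have nondecreasing coordinates, with $H$ continuous. If
\[
(H_n,G_n,D_n)(t)\to(H,G,D)(t)\qquad\text{for every }t\notin\cZ,
\]
then $(H_n,G_n,D_n)\to(H,G,D)$ in $\bD_{k+2}$.
\end{Lem}

\begin{proof}
By monotonicity and continuity, $H_n\to H$ locally uniformly. Hence so does $H_n\circ\lambda_n$ whenever $\lambda_n\to\mathrm{id}$ uniformly.

Fix $\eps>0$. The gaps of $\cZ$ are dense, and their closures are disjoint and avoid $0$. So there are points $0=a_0<a_1<\dots<a_{2m}$ of $\cZ$, with $a_{2m}>1/\eps$, such that each $(a_{2i-1},a_{2i})$ is a gap and $a_{2i-1}-a_{2i-2}<\eps$. Pick $t_i$ in the $i$th of these gaps, and put
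\[
a_0^n=0,\qquad a^n_{2i-1}=G_n(t_i),\qquad a^n_{2i}=D_n(t_i).
\]
Then $\delta_n:=\max_l|a_l^n-a_l|\to0$. For large $n$, let $\lambda_n$ be the piecewise linear homeomorphism that sends each $a_l$ to $a_l^n$ and has slope $1$ after $a_{2m}$. Thus $\sup|\lambda_n-\mathrm{id}|=\delta_n$.

On $[a_{2i-1},a_{2i})$ we have $(G,D)=(a_{2i-1},a_{2i})$ and $(G_n,D_n)\circ\lambda_n=(a^n_{2i-1},a^n_{2i})$. On $[a_{2i-2},a_{2i-1})$, the values of $G$ and $D$ lie in $[a_{2i-2},a_{2i-1}]$, and those of $G_n\circ\lambda_n$ and $D_n\circ\lambda_n$ lie in $[a^n_{2i-2},a^n_{2i-1}]$. Therefore $|G_n\circ\lambda_n-G|$ and $|D_n\circ\lambda_n-D|$ are at most $\eps+\delta_n$ on $[0,1/\eps]$. To finish, let $\eps$ tend to $0$ sufficiently slowly with $n$.
\end{proof}

We also use a form of the extended continuous mapping theorem; compare \cite[Theorem 4.27]{Kal}.

\begin{Lem}\label{lem:transfer}
Let $(V_n,W_n)$ on $(X,\nu)$ and $(V,W)$ on $(\Omega,\bP)$ be random elements of a product of two separable metric spaces, with $V_n\to V$ in law. Suppose that for almost every $\omega$, along every subsequence and for every choice of $x_n\in X$,
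\[
V_n(x_n)\to V(\omega)\quad\text{implies}\quad W_n(x_n)\to W(\omega).
\]
Then $W_n\to W$ in law.
\end{Lem}

\begin{proof}
Let $F$ be closed, and let $C_m$ be the closure of $\{V_n(x):n\ge m,\ W_n(x)\in F\}$. By hypothesis, $V\in\bigcap_mC_m$ almost surely implies $W\in F$. The portmanteau theorem gives
\[
\limsup_n\nu[W_n\in F]\le\inf_m\limsup_n\nu[V_n\in C_m]\le\inf_m\bP[V\in C_m]\le\bP[W\in F].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof}

Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the positive times at which the orbit is in $Y$. Thus $\tau_{k+1}-\tau_k=1+\sum_j\xi_{k,j}$. The discrete counterpart of $V$ is $V_n=(\eta_n,Q_{n,1},\dots,Q_{n,d})$, where
\[
\eta_n(s)=\frac{\tau_{\lfloor b_ns\rfloor+1}}n,\qquad
Q_{n,j}(s)=\sum_{0\le k\le b_ns}\Big(\frac{\xi_{k,j}}n\Big)^2 .
\]
We regard $V_n$ and $V$ only as families indexed by the positive rationals $\bQ_+$, with the product topology.

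\subsection{Finite-dimensional convergence of sums and sums of squares}

\begin{Lem}\label{lem:product}
For each $n$, let $u_{n,k}$ $(k\ge0)$ be $\sigma(\xi_k)$-measurable with values in $[0,1]$, and zero for all but finitely many $k$. Put $p_{n,k}=\bE_Y[u_{n,k}]$. If $\delta_n:=\max_kp_{n,k}\to0$ and $\sum_kp_{n,k}\to c<\infty$, then
\[
\bE_Y\Big[g\prod_k(1-u_{n,k})\Big]\to e^{-c}\,\bE_Y[g]\qquad\text{for every }g\in L^1(\mu_Y).
\]
\end{Lem}

\begin{proof}
The products are bounded by $1$ and $\cF_0^\infty$-measurable. By conditioning on $\cF_0^\infty$, linearity and approximation in $L^1$, we may take $g=\one_A$ with $A\in\cF_0^K$ for some $K$. Drop the index $n$ and put $P_k=\one_A\prod_{i<k}(1-u_i)$. Then
\[
\bE_Y[P_{k+1}]=(1-p_k)\bE_Y[P_k]-\Cov(P_k,u_k).
\]
Iterating,
\begin{align}\label{recursion}
\Big|\bE_Y[P_\infty]-\mu_Y(A)\prod_k(1-p_k)\Big|\le\sum_k|\Cov(P_k,u_k)|.
\end{align}

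Each summand is at most $p_k$. Fix $m\ge1$, and let $k\ge K+m$. The variable $P_{k-m}$ is $\cF_0^{k-m}$-measurable and lies in $[0,1]$. The variable $P_{k-m}-P_k$ is $\cF_0^{k-1}$-measurable and lies between $0$ and $u_{k-m}+\dots+u_{k-1}$. Integration over level sets extends \eqref{psi} from indicators to nonnegative functions, so
\[
|\Cov(P_k,u_k)|\le\big(\psi(m)+\psi(1)m\delta_n\big)p_k .
\]
The right side of \eqref{recursion} is therefore at most
\[
(K+m)\delta_n+\big(\psi(m)+\psi(1)m\delta_n\big)\sum_kp_k,
\]
which tends to $c\,\psi(m)$. Since $m$ is arbitrary and $\prod_k(1-p_k)\to e^{-c}$, the lemma follows.
\end{proof}

\begin{Prop}\label{prop:fdd}
$(V_n(s))_{s\in\bQ_+}\sto(V(s))_{s\in\bQ_+}$.
\end{Prop}

\begin{proof}
Put $\chi(z)=(z_1+\dots+z_d,z_1^2,\dots,z_d^2)$. Given $\theta\in[0,\infty)^{d+1}$, let $\gamma_j(r)=1-e^{-\theta_0r-\theta_jr^2}$. The derivative $\gamma_j'$ is nonnegative, bounded and integrable. Since at most one $\ell_j$ is nonzero,
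\begin{align}\label{one-step}
b_n\bE_Y\big[1-e^{-\theta\cdot\chi(\ell/n)}\big]
&=\sum_j\int_0^\infty\gamma_j'(r)\,b_n\mu_Y[\ell_j>nr]\,\rd r\notag\\
&\to\sum_j\int_0^\infty\gamma_j'(r)\pi_j(r)\,\rd r=\kappa(\theta).
\end{align}
The limit follows from Lemma \ref{lem:tail}: use the $L^1$ convergence on $(0,1)$, and dominated convergence on $[1,\infty)$, where the tails are uniformly bounded.

Let $\nu\ll\mu$ be a probability measure. Then $\nu\circ T_Y^{-1}$ has a density $g$ with respect to $\mu_Y$, because $T_Y^{-1}E\subset\bigcup_kT^{-k}E$. Put
\[
\tilde V_n(s)=\sum_{0\le k<\lfloor b_ns\rfloor}\chi(\xi_k/n).
\]
As $b_n/n\to0$, we have pointwise
\[
V_n(s)-\tilde V_n(s)\circ T_Y=\chi(\xi_0/n)+\big((\lfloor b_ns\rfloor+1)/n,0,\dots,0\big)\to0 .
\]
It thus suffices to treat $\tilde V_n$ under $g\,\rd\mu_Y$.

Take $0=s_0<\dots<s_l$ and $\theta^1,\dots,\theta^l\in[0,\infty)^{d+1}$. Set
\[
u_{n,k}=1-e^{-\theta^i\cdot\chi(\xi_k/n)}\qquad\text{for }\lfloor b_ns_{i-1}\rfloor\le k<\lfloor b_ns_i\rfloor,
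\]
and $u_{n,k}=0$ for larger $k$. By stationarity and \eqref{one-step}, Lemma \ref{lem:product} applies and gives
\[
\bE_Y\Big[g\exp\Big(-\sum_i\theta^i\cdot\big(\tilde V_n(s_i)-\tilde V_n(s_{i-1})\big)\Big)\Big]
\to\exp\Big(-\sum_i(s_i-s_{i-1})\kappa(\theta^i)\Big).
\]
By \eqref{kappa}, this limit is the joint Laplace transform of the increments of $V$. The continuity theorem for Laplace transforms completes the proof.
\end{proof}

\subsection{The excursion straddling a given time}

\begin{Lem}\label{lem:straddle}
Fix a regular sample of the limit process. Let $n\to\infty$ along a subsequence, and let $x_n\in X$ satisfy $V_n(s)(x_n)\to V(s)$ for all $s\in\bQ_+$. Then $W_n(t)(x_n)\to W(t)$ for all $t\notin\cZ$.
\end{Lem}

\begin{proof}
All discrete quantities are evaluated at $x_n$. Let $t$ lie in the gap $(a,a')$ of the point $(s,j,r)$, so that $r=a'-a$. Take $\eps>0$ with $a+2\eps<t<a'-2\eps$. Choose rationals $0<p<s<q$ with
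\[
q-p<\eps,\qquad \eta(q)-\eta(p)<r+\eps.
\]
In particular, $[\eta(p),\eta(q)]\subset(a-\eps,a'+\eps)$. By \eqref{key},
\begin{align*}
\max_{b_np<k\le b_nq}\frac{\xi_{k,j}}n
\ge\frac{Q_{n,j}(q)-Q_{n,j}(p)}{\eta_n(q)-\eta_n(p)}
\to\frac{Q_j(q)-Q_j(p)}{\eta(q)-\eta(p)}
\ge\frac{r^2}{r+\eps}>r-\eps .
\end{align*}
Let $k$ attain the maximum. For large $n$, the orbit stays in $A_j$ strictly between the times $\tau_k$ and $\tau_{k+1}$. The interval $[\tau_k/n,\tau_{k+1}/n]$ is longer than $r-\eps$ and is contained in $[\eta_n(p),\eta_n(q)]\subset(a-\eps,a'+\eps)$. Hence
\[
|\tau_k/n-a|<2\eps,\qquad|\tau_{k+1}/n-a'|<2\eps .
\]
For large $n$ it follows that $\tau_k<nt\le\lceil nt\rceil<\tau_{k+1}$, so that
\[
S_Y(nt)=k,\quad G_Y(nt)=\tau_k,\quad D_Y(nt)=\tau_{k+1},\quad T^{\lceil nt\rceil}x_n\in A_j .
\]
Since $|k/b_n-s|<\eps$ and $\eps$ is arbitrarily small, the last three coordinates of $W_n(t)$ converge to $(s,a,a')=(L(t),G(t),D(t))$.

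We have also shown that $\one_{A_i}(T^{\lceil nu\rceil}x_n)\to\one_{\{R(u)\in\text{ray }i\}}$ for each $i$ and each $u\notin\cZ$, hence for almost every $u$. By bounded convergence,
\[
\frac{S_{A_i}(nt)}n=\int_0^{\lfloor nt\rfloor/n}\one_{A_i}(T^{\lceil nu\rceil}x_n)\,\rd u\to Z_i(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In the situation of Lemma \ref{lem:straddle}, apply Lemma \ref{lem:J1} with $\cZ_n=\{\tau_k/n:k\ge0\}$ and with $H_n$ the first $d+1$ coordinates of $W_n$. This gives $W_n(x_n)\to W$ in $\bD_{d+3}$. Proposition \ref{prop:fdd} and Lemma \ref{lem:transfer} now yield the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The ergodic theorem gives $S_{A_j\triangle A_j'}(n)/n\to0$ almost everywhere, so we may assume $A_j'=A_j$. Applied to $T_Y$, it also gives
\[
N_n(s):=S_{Y'}(n\eta_n(s))/b_n\to\mu_Y(Y')s\qquad\text{a.e.}
\]
This limit is deterministic, so Proposition \ref{prop:fdd} remains true when $N_n$ is appended to $V_n$ as a further coordinate.

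In Lemma \ref{lem:straddle}, assume that this coordinate converges too, and take rationals $0<p'<p<s<q<q'$. For large $n$ we have $\eta_n(p)<t<\eta_n(q)$, $N_n(p')<N_n(p)$ and $N_n(q)<N_n(q')$. Hence
\begin{gather*}
n\eta_n(p')\le G_{Y'}(nt)\le G_Y(nt),\qquad D_Y(nt)\le D_{Y'}(nt)\le n\eta_n(q'),\\
N_n(p)\le S_{Y'}(nt)/b_n\le N_n(q).
\end{gather*}
Letting $n\to\infty$ and then $p',q'\to s$, we obtain the conclusion of Lemma \ref{lem:straddle} for $Y'$. Lemmas \ref{lem:J1} and \ref{lem:transfer} apply as before.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

We ignore the countably many preimages of endpoints of the $J_j$. The itinerary $(\omega_k)_{k\ge0}$ of $x$ is given by $T^kx\in J_{\omega_k}$. Choose $m\ge3$ so large that $U_j:=f_j^m([0,1])\subset A_j$ for all $j$, and let $Y_0=[0,1]\setminus\bigcup_jU_j$. Thus $U_j$ is the cylinder of the constant word $j^m$. The set $Y_0$ is the union of the family $\cC$ of cylinders of nonconstant words of length $m$.

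We check the assumptions of Theorem \ref{main1} for $U_1,\dots,U_d,Y_0$. In this section, $\varphi$, $\ell_j$ and $b_n$ refer to these sets. Assumption \ref{ass:sep} holds because $TU_j\subset J_j$.

\subsection{Regular variation}

For $e\in\{0,1\}\setminus\{x_j\}$, put $y_n=|f_j^ne-x_j|$. Then $y_n\downarrow0$, $y_{n-1}/y_n\to1$ and $(y_{n-1}-y_n)/\Psi(y_n)\to c_j$. Hence $\int_{y_n}^{y_{n-1}}\rd u/\Psi(u)\to c_j$. Karamata's theorem and Ces\`aro summation give
\[
\frac{\Phi(1/y_n)}n\sim\frac1n\int_{y_n}^{y_0}\frac{\rd u}{\Psi(u)}\to c_j .
\]
The function $\Phi^\leftarrow$ is monotone, belongs to $\cR_\alpha$, and satisfies $\Phi^\leftarrow(\Phi(s))\sim s$ \cite[Theorem 1.5.12]{BGT}. Therefore $y_n\Phi^\leftarrow(n)\to c_j^{-\alpha}$, also when $c_j=\infty$. Adding over the $\sigma_j$ choices of $e$, we see that $f_j^n([0,1])$ has length $\sim\sigma_jc_j^{-\alpha}/\Phi^\leftarrow(n)$.

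For $n\ge1$, the set $Y_0\cap\{\ell_j\ge n\}$ consists of the points whose itinerary begins with $ij^{m+n-1}$ for some $i\ne j$. Since $h$ is continuous at $f_ix_j$,
\begin{align}\label{inflow}
\mu(Y_0\cap\{\ell_j\ge n\})=\sum_{i\ne j}\int_{f_j^{m+n-1}([0,1])}h(f_iy)f_i'(y)\,\rd y
\sim\frac{\beta_j}{\Gamma(1-\alpha)\hat b_n}.
\end{align}
Summing over $j$ gives $b_n\sim\mu(Y_0)\hat b_n$. By \eqref{kac} and Karamata's theorem, Assumption \ref{ass:reg} holds.

\subsection{Mixing}

Let $F=T_{Y_0}$, and partition $Y_0$ according to the word $\omega_0\dots\omega_{\varphi+m-1}$. Each cell is an interval inside a member of $\cC$, and $\ell$ is constant on it. The map $F$ sends the cell onto a member of $\cC$, with an inverse of the form $f=f_i\circ f_j^r$, $r\ge0$. This is condition (1) of Proposition \ref{prop:markov}. Condition (2) holds because $T'\ge1$ everywhere, so that $F'\ge\inf_{Y_0}T'>1$.

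For (3), note that $(f_j^k)'$ decreases as one moves away from $x_j$ on either side. Hence $(f_j^k)'(y)\,|y-f_jy|\le|f_j^ky-f_j^{k+1}y|$. With $K=\max_i\sup|f_i''/f_i'|$, the chain rule gives
\[
\frac{|F''|}{(F')^2}(fy)=\frac{|f''(y)|}{f'(y)}\le K\sum_{k=0}^r(f_j^k)'(y)\le K\frac{|y-x_j|}{|y-f_jy|}.
\]
The last expression is bounded for $y\in Y_0$.

For (4), draw an edge from $C$ to $C'$ in $\cC$ when $F(C)\supset C'$. Concatenating the words of $C$ and $C'$ shows that this finite graph is strongly connected. Since $m\ge3$, the periodic words $1212\cdots$ and $112112\cdots$ contain no constant block of length $m$. They therefore give cycles of lengths $2$ and $3$. So the graph is primitive, and (4) follows.

The invariant probability measure in Proposition \ref{prop:markov} must be $\mu_{Y_0}$, so Assumption \ref{ass:mix} holds. Finally, $Y\subset Y_0$ and $A_j\triangle U_j\subset Y_0$. Corollary \ref{cor}, together with $b_n\sim\mu(Y_0)\hat b_n$, proves Theorem \ref{main2}.\qed

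\appendix

\section{Mixing property of Markov interval maps}

The following is the classical continued fraction mixing property of expanding Markov maps. See \cite[\S4.3 and Corollary 4.7.8]{A97} and \cite[Theorem 1]{AN}.

\begin{Prop}\label{prop:markov}
Let $Y_0$ be the union of a finite family $\cC$ of disjoint bounded intervals, and let $\cP$ be a countable partition of $Y_0$ into intervals that refines $\cC$. Suppose that $F:Y_0\to Y_0$ satisfies the following, up to Lebesgue null sets:
\begin{enumerate}
\item[\rm(1)] on each $P\in\cP$, it extends to a $C^2$ bijection from $\overline P$ onto the closure of a member of $\cC$;
\item[\rm(2)] $\inf|F'|>1$;
\item[\rm(3)] $\sup|F''|/(F')^2<\infty$;
\item[\rm(4)] there is $N$ such that $F^N(P)=Y_0$ for all $P\in\cP$.
\end{enumerate}
Then $F$ has a unique absolutely continuous invariant probability measure $\nu_0$. There are $M<\infty$ and $\vartheta\in(0,1)$ such that
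\[
|\nu_0(A\cap F^{-(k+n)}B)-\nu_0(A)\nu_0(B)|\le M\vartheta^n\nu_0(A)\nu_0(B)
\]
for all $k\ge0$, $n\ge1$, $A\in\sigma(\cP\vee\dots\vee F^{-k}\cP)$ and Borel sets $B\subset Y_0$.
\end{Prop}

\begin{thebibliography}{99}\small
\bibitem{A81} J. Aaronson, The asymptotic distributional behaviour of transformations preserving infinite measures, \emph{J. Analyse Math.} 39 (1981).
\bibitem{A86} J. Aaronson, Random $f$-expansions, \emph{Ann. Probab.} 14 (1986).
\bibitem{A97} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Amer. Math. Soc., 1997.
\bibitem{AN} J. Aaronson and H. Nakada, On the mixing coefficients of piecewise monotonic maps, \emph{Israel J. Math.} 148 (2005).
\bibitem{BPY} M. Barlow, J. Pitman and M. Yor, Une extension multidimensionnelle de la loi de l'arc sinus, \emph{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge Univ. Press, 1987.
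\bibitem{Ch} L. H. Y. Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} 3 (1975).
\bibitem{FKY} E. Fujihara, Y. Kawamura and Y. Yano, Functional limit theorems for occupation times of Lamperti's stochastic processes in discrete time, \emph{J. Math. Kyoto Univ.} 47 (2007).
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{KPZ} D. Kocheim, F. P\"uhringer and R. Zweim\"uller, A functional stable limit theorem for Gibbs--Markov maps, arXiv:1809.06538.
\bibitem{KZ} D. Kocheim and R. Zweim\"uller, A joint limit theorem for compactly regenerative ergodic transformations, \emph{Studia Math.} 203 (2011).
\bibitem{LS} A. Lambert and F. Simatos, The weak convergence of regenerative processes using some excursion path decompositions, arXiv:1202.2878.
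\bibitem{OS} T. Owada and G. Samorodnitsky, Functional central limit theorem for heavy tailed stationary infinitely divisible processes generated by conservative flows, \emph{Ann. Probab.} 43 (2015).
\bibitem{PM} Y. Pomeau and P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, \emph{Comm. Math. Phys.} 74 (1980).
\bibitem{Re} A. R\'enyi, On mixing sequences of sets, \emph{Acta Math. Acad. Sci. Hungar.} 9 (1958).
\bibitem{S} T. Sera, Functional limit theorem for occupation time processes of intermittent maps, \emph{Nonlinearity} 33 (2020); arXiv:1810.04571. Statement numbers refer to the arXiv text.
\bibitem{SY} T. Sera and K. Yano, Multiray generalization of the arcsine laws for occupation times of infinite ergodic transformations, \emph{Trans. Amer. Math. Soc.} 372 (2019).
\bibitem{SH} P. Straka and B. I. Henry, Lagging/leading coupled continuous time random walks, renewal times and their joint limits, arXiv:1005.2369.
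\bibitem{T80} M. Thaler, Estimates of the invariant densities of endomorphisms with indifferent fixed points, \emph{Israel J. Math.} 37 (1980).
\bibitem{T83} M. Thaler, Transformations on $[0,1]$ with infinite invariant measures, \emph{Israel J. Math.} 46 (1983).
\bibitem{T98} M. Thaler, The Dynkin--Lamperti arc-sine laws for measure preserving transformations, \emph{Trans. Amer. Math. Soc.} 350 (1998).
\bibitem{T02} M. Thaler, A limit theorem for sojourns near indifferent fixed points of one-dimensional maps, \emph{Ergodic Theory Dynam. Systems} 22 (2002).
\bibitem{TZ} M. Thaler and R. Zweim\"uller, Distributional limit theorems in infinite ergodic theory, \emph{Probab. Theory Related Fields} 135 (2006).
\bibitem{Ty} M. Tyran-Kami\'nska, Convergence to L\'evy stable processes under some weak dependence conditions, \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{W95} S. Watanabe, Generalized arc-sine laws for one-dimensional diffusion processes and random walks, \emph{Proc. Sympos. Pure Math.} 57 (1995).
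\bibitem{Ya} K. Yamato, Excursion-dependent inverse-subordinator time changes of regenerative processes: Excursion structure and multiscale occupation-time limits, arXiv:2605.23659.
\bibitem{KY} K. Yano, Convergence of excursion point processes and its applications to functional limit theorems of Markov processes on a half-line, arXiv:0705.3588.
\bibitem{Z03} R. Zweim\"uller, Stable limits for probability preserving maps with indifferent fixed points, \emph{Stoch. Dyn.} 3 (2003).
\bibitem{Z07} R. Zweim\"uller, Mixing limit theorems for ergodic transformations, \emph{J. Theoret. Probab.} 20 (2007).
\end{thebibliography}

\end{document}
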